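\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\def\HH{\mathrm{H}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\M{\overline{M}}

\begin{document}
\title{Lattice paths and $2^{nd}$ Hilbert points of canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Fedorchuk and Jensen that every
Gieseker-Petri general canonical curve has semistable $2^{nd}$ Hilbert point.
The case of equality in our argument shows that this point is in fact stable
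in genus at least five. It follows that the associated GIT quotient is a
birational model of $\M_g$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

The later steps of the Hassett-Keel program for $\M_g$ are expected to come
from GIT quotients of low degree Hilbert points of canonical curves. The lowest
degree is two, where the Hilbert point records the quadrics containing the
curve. To relate the resulting quotient $G$ to $\M_g$, one has to know which
smooth curves are semistable, and whether any of them are stable.

Alper, Fedorchuk, and Smyth proved semistability for a generic canonical curve
by writing down monomial bases on singular curves with $\mathbb{G}_m$-action
\cite{AFS}. Fedorchuk and Jensen then found an explicit sufficient condition.
Our purpose is to give an elementary proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{FJ}}]\label{T:main}
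For $g\geq 4$, the $2^{nd}$ Hilbert point of every canonically embedded
Gieseker-Petri general smooth curve of genus $g$ is semistable.
\end{theorem}

As in \cite{FJ}, we prove this for all canonical curves lying on no quadric of
rank at most three. The original proof, the only one known to us, uses the Chow
form of the variety of such quadrics. It needs the dimension of this
determinantal variety, the theorem that linear spaces of the appropriate
dimension meeting it form a divisor in the Grassmannian, and the Picard group
of the Grassmannian. Farkas and Rim\'anyi later applied the same method to K3
surfaces \cite{FR}.

We need none of these facts. We attach a monomial basis to each lattice path in
a triangle, and average over the paths. The geometry involved is that a proper
closed subset of an irreducible variety has smaller dimension, and that one
linear equation lowers dimension by at most one. The simplification is thus in
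the prerequisites: for a reader who grants the theory of Chow forms, the proof
in \cite{FJ} takes fewer lines. On the other hand, the non-vanishing of an
invariant gives only semistability, whereas an average also tells us when
equality holds. This yields the generic stability anticipated in
\cite[Section 1]{FJ}.

\begin{theorem}\label{T:stable}
Let $C$ be a smooth canonical curve of genus $g\geq 5$ lying on no quadric of
rank at most three, for instance a Gieseker-Petri general curve. Then the
$2^{nd}$ Hilbert point of $C$ is stable.
\end{theorem}

The quotient in genus five is studied in detail in \cite{FS}; we have not found
Theorem \ref{T:stable} for arbitrary genus in the literature. We prove Theorem
\ref{T:main} in Section \ref{S:semistability} and Theorem \ref{T:stable} in
Section \ref{S:equality}. We work over $\CC$.

Several of our ideas are borrowed. The passage from the Petri condition to rank
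three quadrics is that of \cite{FJ}; we reprove it in Lemma \ref{L:petri}.
Averaging the weights of monomial bases is the technique of \cite{MS, AFS}.
Lemma \ref{L:paths} is an instance of toggle-symmetry, see
\cite[Lemma 2.9]{CLPT} and \cite[Corollary 2.10]{CHHM}, and our bijection is a
version of the involutions used there. Lemma \ref{L:chain} is modeled on Hopf's
estimate $\dim AB\geq \dim A+\dim B-1$, familiar from Clifford's theorem, and
its use to bound a weight is in the spirit of Zhang's successive minima
\cite{Zhang}.

\section{Semistability via lattice paths}\label{S:semistability}

We first fix notation. For a smooth curve $C$ of genus $g\geq 4$, put
\[
V=\HH^0(C,K_C), \qquad I=\ker\bigl(\Sym^2 V\to \HH^0(C,2K_C)\bigr).
\]
If $C$ is not hyperelliptic, then $\Sym^2V/I=\HH^0(C,2K_C)$ by Noether's
theorem. This $(3g-3)$-dimensional quotient of $\Sym^2 V$ is the
{\em $2^{nd}$ Hilbert point} of $C$. Its (semi)stability refers to the action
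of $\SL(V)$ on the Grassmannian in its Pl\"ucker embedding.

A {\em weighted basis} is a basis $x_1,\dots,x_g$ of $V$ together with real
numbers $w_1\leq\dots\leq w_g$, not all zero, whose sum is zero. The weight of
$x_ix_k$ is $w_i+w_k$, and the weight $w(S)$ of a set $S$ of monomials is the
sum of the weights of its elements. A {\em monomial basis} is a set of $3g-3$
quadratic monomials that are linearly independent modulo $I$. By the numerical
criterion (\cite[Theorem 2.1]{GIT}, \cite[Section 2]{AFS}), the Hilbert point
is semistable (resp., stable) if every weighted basis admits a monomial basis
of non-positive (resp., negative) weight.

The general form of the semistability theorem is the following.

\begin{theorem}[{\cite[Theorem 2.1]{FJ}}]\label{T:rank}
If $C$ is a canonical curve and $I$ contains no non-zero quadric of rank at
most three, then the $2^{nd}$ Hilbert point of $C$ is semistable.
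\end{theorem}

Fix a weighted basis. We will compare monomial bases with the following sets.

\begin{definition}
A {\em path} is a sequence of square-free quadratic monomials, starting at
$x_1x_2$ and ending at $x_{g-1}x_g$, in which each step raises one of the two
indices by $1$.
\end{definition}

Every path has $2g-3$ terms. For example, when $g=4$ there are two paths,
\[
(x_1x_2,\, x_1x_3,\, x_1x_4,\, x_2x_4,\, x_3x_4) \quad\text{and}\quad
(x_1x_2,\, x_1x_3,\, x_2x_3,\, x_2x_4,\, x_3x_4),
\]
of opposite weights $w_1+w_4$ and $w_2+w_3$.

\begin{lemma}\label{L:paths}
The weights of all paths add up to zero.
\end{lemma}

\begin{proof}
It suffices to show that $x_j$ and $x_{j+1}$ occur equally often in all the
paths taken together. We may ignore the terms $x_jx_{j+1}$. In any other term
containing $x_j$, the index $j$ has yet to be raised, so this term begins a
unique segment of its path of the form
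\[
x_jx_l,\ x_jx_{l+1},\ \dots,\ x_jx_r,\ x_{j+1}x_r \qquad (l\leq r).
\]
Symmetrically, any other term containing $x_{j+1}$ ends a unique segment of
the form
\[
x_jx_l,\ x_{j+1}x_l,\ x_{j+1}x_{l+1},\ \dots,\ x_{j+1}x_r \qquad (l\leq r).
\]
As paths contain no squares, in both cases the interval $[l,r]$ misses $j$ and
$j+1$. Hence either segment can be replaced by the other, and this exchange is
a bijection between the two kinds of occurrences.
\end{proof}

\begin{lemma}\label{L:chain}
Under the hypothesis of Theorem \ref{T:rank}, for every path $P$ there is a
monomial basis of weight at most $w(P)$.
\end{lemma}

\begin{proof}
Order the monomials $x_ix_k$ by weight, breaking ties first by $i+k$ and then
arbitrarily. Lowering an index then makes a monomial smaller. List the terms of
$P$ together with the squares $x_1^2,\dots,x_g^2$ as
\[
m_1\prec m_2\prec\dots\prec m_{3g-3}.
\]
Since $\sum w_j=0$, this list has weight $w(P)$. Let $U_n\subset\Sym^2V$ be the
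span of all monomials $\preceq m_n$, and let $V_i$ be the span of
$x_1,\dots,x_i$.

Let $x_j^2$ be the last square and $x_ix_k$ the last term of $P$ among
$m_1,\dots,m_n$. (For $n=1$ we have $m_1=x_1^2$, and we take $i=k=0$.) Set
\[
Z_n=\overline{\{\,b^2-ac \ :\ a\in V_i,\ b\in V_j,\ c\in V_k\,\}}\subset U_n.
\]
This is an irreducible cone of quadrics of rank at most three. It contains
$Z_{n-1}$, and it contains $m_n$, which is not in $U_{n-1}$. Thus
$\{0\}\subsetneq Z_1\subsetneq Z_2\subsetneq\cdots$, and so $\dim Z_n\geq n$.
Since $Z_n\cap I=\{0\}$, the subspace $I\cap U_n$ cannot be cut out of $U_n$ by
fewer than $n$ linear equations. In other words,
\begin{equation}\label{E:dim}
\dim U_n/(I\cap U_n)\geq n.
\end{equation}
We can therefore choose, for $n=1,\dots,3g-3$ in turn, a monomial
$m_n'\preceq m_n$ that is independent of $m_1',\dots,m'_{n-1}$ modulo $I$.
These form the required basis.
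\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rank}]
Some path has non-positive weight by Lemma \ref{L:paths}, and hence so does
some monomial basis by Lemma \ref{L:chain}.
\end{proof}

The curve $C$ is {\em Gieseker-Petri general} when the multiplication map
\[
\mu_D\colon \HH^0(C,D)\otimes\HH^0(C,K_C-D)\to \HH^0(C,K_C)
\]
is injective for every divisor $D$.

\begin{lemma}\label{L:petri}
If $C$ is Gieseker-Petri general, then $I$ contains no non-zero quadric of rank
at most three, and $C$ is not hyperelliptic.
\end{lemma}

\begin{proof}
A quadric of rank one or two is a product of two non-zero elements of $V$, so
it is not in $I$. A quadric of rank three has the form $b^2-ac$ with
$a,b,c\in V$ independent. If it lies in $I$, then $\phi=b/a=c/b$ is a
non-constant rational function on $C$. Let $D$ be its divisor of poles. Since
$\phi a$ and $\phi b$ are regular differentials, $a$ and $b$ belong to
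$\HH^0(C,K_C-D)$. Then $1\otimes b-\phi\otimes a$ is a non-zero element of
$\ker\mu_D$, a contradiction. Finally, on a hyperelliptic curve $y^2=p(x)$ the
differentials $dx/y$, $x\,dx/y$, $x^2dx/y$ satisfy a relation of rank three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:petri}, Theorem \ref{T:rank} applies.
\end{proof}

\begin{remark}
No difficulty is hidden in the numerical criterion: the implication just used
has the following standard proof. Let $\psi$ be a linear form on
$\bigwedge^{3g-3}\Sym^2V$ representing the Hilbert point. If the point is not
semistable, then $\psi\circ h_s\to 0$ for some sequence $h_s\in\SL(V)$. In a
fixed basis $e_1,\dots,e_g$, write $h_s=u_st_su_s'$ with $u_s,u'_s$ unitary and
$t_s$ positive diagonal. Then $\psi\circ u_st_s\to0$, and we may assume
$u_s\to u$. A monomial basis of non-positive weight for the vectors $ue_i$ and
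the weights $-\log (t_s)_{ii}$ gives a wedge $B$ of monomials in the $e_i$ with
$\psi(uB)\neq0$, which $t_s$ multiplies by a scalar $\geq 1$. After passing to
a subsequence, $B$ is independent of $s$. Then
$|\psi(u_st_sB)|\geq|\psi(u_sB)|\to|\psi(uB)|>0$, a contradiction.
\end{remark}

\section{The case of equality}\label{S:equality}

In this section, we upgrade semistability to stability. This is impossible in
genus four, where $I$ is spanned by one quadric and has infinite stabilizer.
The additional input is the Enriques-Babbage theorem
\cite[Chapter III, \S3]{ACGH}: a smooth canonical curve is the set-theoretic
intersection of the quadrics containing it, unless it is trigonal or a plane
quintic.

\begin{lemma}\label{L:cut}
A curve $C$ as in Theorem \ref{T:stable} is the common zero locus of $I$.
\end{lemma}

\begin{proof}
Otherwise, $C$ carries a line bundle $L$ with $h^0(L)\geq2$ and
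$h^0(K_C-2L)\geq1$. Indeed, for a plane quintic we have $K_C=2L$ with $L$ the
hyperplane bundle, and for a $g^1_3$ Riemann-Roch gives
$h^0(K_C-2L)=h^0(2L)+g-7\geq g-4$. Take independent sections $s,t$ of $L$ and a
non-zero section $u$ of $K_C-2L$. Setting $a=s^2u$, $b=stu$, $c=t^2u$, we obtain
a rank three quadric $b^2-ac\in I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stable}]
Suppose that some weighted basis admits no monomial basis of negative weight.
Every path then has non-negative weight by Lemma \ref{L:chain}, and hence weight
zero by Lemma \ref{L:paths}.

Put $d_i=w_{i+1}-w_i$. Whenever $i+2\leq k\leq g-1$, there are two paths that
differ only in passing from $x_ix_k$ to $x_{i+1}x_{k+1}$ through $x_{i+1}x_k$
or through $x_ix_{k+1}$. Therefore $d_i=d_k$. Since $g\geq5$, this gives
$d_1=d_3=d_4=\dots=d_{g-1}$ and $d_2=d_4$. So the $w_i$ form a non-constant
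arithmetic progression, and the weight of $x_ix_k$ is a strictly increasing
function of $i+k$.

Now run the proof of Lemma \ref{L:chain} for any path. The last four monomials
$m_{3g-6},\dots,m_{3g-3}$ of the list are
\[
x_{g-2}x_g,\quad x_{g-1}^2,\quad x_{g-1}x_g,\quad x_g^2,
\]
up to the order of the first two. Let $U$ be the span of all other quadratic
monomials; each of these has strictly smaller weight than $m_{3g-6}$. If
$\dim U/(I\cap U)\geq 3g-6$, we can choose $m'_{3g-6}$ in $U$ and continue by
\eqref{E:dim}, obtaining a monomial basis of negative weight. Hence
$\dim U/(I\cap U)\leq 3g-7$, that is, $U+I$ has codimension at least four in
$\Sym^2V$. As $U$ has codimension four, we conclude that $I\subset U$. But then
every quadric in $I$ vanishes on the line $x_1=\dots=x_{g-2}=0$ in $\PP^{g-1}$,
contradicting Lemma \ref{L:cut}.
\end{proof}

Let $G$ be the GIT quotient by $\SL(g)$ of the closure, in the Grassmannian, of
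the set of $2^{nd}$ Hilbert points of smooth canonical curves.

\begin{corollary}
For $g\geq5$, the natural map $f\colon\M_g\dashrightarrow G$ is birational. It
is injective on the locus of smooth canonical curves lying on no quadric of
rank at most three.
\end{corollary}

\begin{proof}
The quotient separates stable orbits, and by Lemma \ref{L:cut} a curve in this
locus is determined by the orbit of its Hilbert point. This proves injectivity.
The general curve is Gieseker-Petri general \cite{Gieseker}, so the locus
contains a dense open subset of $\M_g$ by Lemma \ref{L:petri}. Since $f$ is
dominant by construction, it is birational.
\end{proof}

\end{document}
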